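\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Km}{\mathit{Km}}
\newcommand{\KM}{\mathit{KM}}
\begin{document}

\title{Asynchronous Random Trials with Application to Monotone Complexity:
the Coding Theorem Fails with Positive A Priori Probability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a universal decoder that turns a stream of input bits into a stream of output bits. When it is fed with fair coin tosses, its output begins with a string $x$ with probability $2^{-\KM(x)}$, the a priori probability of $x$. The shortest input that forces $x$ has length $\Km(x)$, the monotone complexity of $x$. G\'acs proved in 1983 that the gap $\Km(x)-\KM(x)$ is unbounded over all strings.

In this work, we address the question of whether the gap is bounded along a priori almost every infinite sequence. We show that it is not. For every $\epsilon>0$, we construct a probabilistic algorithm which, with probability at least $1-\epsilon$, prints an infinite sequence along which the gap is unbounded. The algorithm repeats a random trial, asynchronously, until it succeeds. The success probability cannot be raised to one, and the gap almost surely grows more slowly than every unbounded, non--decreasing computable function of the length.

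Along the way, we obtain a short new proof of G\'acs' theorem, which shows that the worst--case gap is $(1+o(1))\log \KM(x)$. The lower bound that follows from earlier work is of the order of $\log\log \KM(x)$.
\end{abstract}

\section{Introduction}

A decoder can be put to two uses. It can be given a codeword, and then it reproduces a string. It can also be given purely random bits, and then it becomes a sampler. Merhav and Cohen \cite{MC} used the Lempel--Ziv decoder in the second way, in order to guess a secret. A string $x$ is then drawn with probability at least $2^{-\ell(x)}$, where $\ell(x)$ is its code--length. Hence agents that cannot coordinate may simply repeat independent draws, and the waiting time until success is geometric.

The sampler might do much better than $2^{-\ell(x)}$, because many different inputs may lead to the same output. For a universal decoder, the comparison between the two uses is a basic problem of algorithmic information theory. The sampler defines Solomonoff's a priori probability $M(x)=2^{-\KM(x)}$, and the shortest codeword defines the monotone complexity $\Km(x)$. The gap,
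\[
\Delta(x)=\Km(x)-\KM(x)\ge 0,
\]
measures how much of the probability of $x$ is missed by its best single explanation. For decoders that print one finite string and halt, the coding theorem states that the analogous gap is bounded. Levin conjectured the same for decoders of streams, and G\'acs \cite{Gacs83} refuted the conjecture.

The known counterexamples are very special strings. It is therefore natural to ask whether they are ever met, that is, whether $\Delta$ is bounded along a priori almost every infinite sequence (see \cite[Section 4.5]{LV}). There is some reason to expect a positive answer. The gap is almost surely bounded under every computable measure. Moreover, a counterexample is built by setting some probability mass aside and waiting for the decoder to react, possibly forever. Mass that waits forever yields no infinite sequence, and it is typically far larger than the mass of the counterexample itself.

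\subsection*{Main Contributions}

We answer the question in the negative (Theorem \ref{converse}). The sequences along which $\Delta$ is unbounded have positive a priori probability, and a suitable sampler produces one of them with probability as close to one as desired.

We begin from the worst case. We describe a finite strategy, called a \emph{script}, that forces the decoder to spend much more input space than the probability mass at stake. The script gives a short proof of the unboundedness of $\Delta$, and it determines the worst--case gap, to first order, as a function of $\KM(x)$ (Theorem \ref{worst}).

Next, we turn the script into a random \emph{trial}, whose repetition resembles the randomized guessing of \cite{MC}. The sampler is a walk down a growing tree, driven by random bits. Its runs are treated as agents, and each agent repeats trials, without waiting for the trials of other agents, until one of them succeeds. A single trial succeeds with a tiny probability, but this probability is bounded away from zero, and it is much larger than the probability of waiting forever. The geometric law of the number of trials then completes the argument.

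The outline is as follows. Section 2 reviews earlier work. Section 3 sets the notation and states the problem. Section 4 treats the worst case, Section 5 treats typical sequences, and Section 6 concludes.

\section{Related Work}

A priori probability goes back to Solomonoff \cite{Sol} and to Zvonkin and Levin \cite{ZL}. Monotone complexity, in the form used here, is due to Levin \cite{Levin73}. The relevance of the gap to prediction by shortest programs is discussed by Hutter \cite{Hutter}.

G\'acs \cite{Gacs83} reduced the study of $\Delta$ to a game of memory allocation. For binary strings, he obtained a lower bound that grows like an inverse Ackermann function of the length. Day \cite{Day} improved it to the order of $\log\log|x|$. An exposition of this intricate proof can be found in \cite{SUV}. Since $\KM(x)\le |x|+O(1)$, Day's bound gives a gap of the order of $\log\log\KM(x)$, whereas the classical upper bound is about $\log\KM(x)$ (see \cite{Gacs83} and \cite[Theorem 5.2]{Schm}).

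We keep G\'acs' game, but our strategy is different. The earlier strategies count space that the decoder has merely spoiled for later use. Ours counts only space that it has irrevocably assigned, so that the gains of disjoint copies of the strategy add up. This additivity is essential in Section 5. The device of keeping a threshold undecided, by a binary search along a long path, is familiar from mistake bounds in online learning \cite{Little}.

As for typical sequences, it is known that the gap almost surely grows extremely slowly \cite{Gacs83}, \cite[Section 4.5]{LV}. We are not aware of an earlier result that decides whether it is bounded. The general technique of letting a small part of the probability mass wait, while the rest moves on, is due to Kurtz \cite{Kurtz} and V'yugin \cite{Vyugin}; see also the ``fireworks'' argument of Rumyantsev and Shen \cite{RS}.

\section{Notation Conventions, Problem Statement and Objectives}

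\subsection{Notation Conventions}

All strings are binary, and all logarithms are to the base 2. The length of $x$ is denoted by $|x|$. We write $x\preceq y$ if $x$ is a prefix of $y$, and then we say that $y$ \emph{extends} $x$. Two strings are \emph{incomparable} if neither extends the other. The first $n$ bits of an infinite sequence $\omega$ are denoted by $\omega^n$. A string $p$ is identified with the half--open dyadic interval $[p]\subseteq[0,1)$ of length $2^{-|p|}$. Lebesgue measure is denoted by $\lambda$.

A \emph{decoder} is a computably enumerable set of pairs of strings, $(p,x)$, such that comparable inputs have comparable outputs. We write $p\to x$ if the decoder contains a pair $(p',x')$ with $p'\preceq p$ and $x\preceq x'$. A decoder whose input is a sequence of fair bits is called a \emph{sampler}. Its output is finite or infinite. Its \emph{law} is the function $\mu$, where $\mu(x)$ is the probability that the output extends $x$.

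We fix a universal decoder $U$: for every decoder $D$, there is a string $\pi$ such that $\pi p\to x$ in $U$ whenever $p\to x$ in $D$. From now on, the arrow refers to $U$. Define
\[
\Omega(x)=\bigcup_{p\to x}[p],\qquad M(x)=\lambda(\Omega(x)),\qquad \KM(x)=-\log M(x),
\]
and $\Km(x)=\min\{|p|:~p\to x\}$. Two facts follow directly from the definitions. First,
\begin{equation}
\label{disjoint}
\Omega(y)\subseteq\Omega(x)~\mbox{ if } x\preceq y,\qquad
\Omega(x)\cap\Omega(y)=\emptyset~\mbox{ if $x$ and $y$ are incomparable.}
\end{equation}
Second, for the law $\mu$ of any sampler, there is a constant $c_\mu$ such that for all $x$,
\begin{equation}
\label{dominance}
\KM(x)\le-\log\mu(x)+c_\mu.
\end{equation}
The \emph{a priori probability} $\bar M({\cal B})$ of a Borel set ${\cal B}$ of infinite sequences is the probability that $U$, fed with fair bits, prints a member of ${\cal B}$. By universality, if some sampler prints a member of ${\cal B}$ with positive probability, then $\bar M({\cal B})>0$.

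\subsection{Problem Statement and Objectives}

Our main objective is to decide whether $\bar M({\cal B}_\infty)=0$, where
\[
{\cal B}_\infty=\Big\{\omega:~\sup_n\Delta(\omega^n)=\infty\Big\}.
\]

Our samplers will be specified as follows. The random bits form the binary expansion of a point of $[0,1)$, called an \emph{agent}. A computable process, which may watch the enumeration of $U$, runs in discrete time. At each time, $[0,1)$ is partitioned into finitely many intervals with rational endpoints, called \emph{parcels}. Each parcel has a \emph{position}, which is a string, and a \emph{mass}, which is its length. A step may split parcels and replace positions by extensions of them.

Enumerating $(p,x)$ whenever $[p]$ lies inside a parcel at position $x$ defines a decoder. With probability one, its output is the limit of the positions of the agent. In particular, $\mu(y)$ is at least the total mass of the parcels that are, at any given time, at extensions of $y$.

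A \emph{test} is a pair $(y,r)$, where $y$ is a string and $r\le 1$ is a power of two. An \emph{answer} to it is an interval $[p]$ of length $r$ with $p\to y$. If an answer exists, then the process can find one by waiting. If there is no answer, then
\begin{equation}
\label{noanswer}
\Km(y)>\log(1/r).
\end{equation}

\section{The Gap in the Worst Case}

\subsection{Background}

We first recall the classical upper bound. For a given $j$, the strings with $M(x)>2^{-j}$ can be enumerated. They form a growing tree with fewer than $2^j$ leaves at every time, so they can be covered online by $2^j$ growing paths. A self--delimiting description of $j$, followed by the $j$--bit number of a path, is a codeword for all strings on that path. Consequently, for $\KM(x)\ge 2$,
\begin{equation}
\label{upper}
\Delta(x)\le\log\KM(x)+2\log\log\KM(x)+O(1).
\end{equation}

\subsection{The Script}

We start with a selection rule, whose proof is given in the appendix. All sets below are finite unions of half--open intervals with rational endpoints.

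\begin{lemma}
\label{select}
Let $r\le 1$ be a power of two. Let $S_1,\ldots,S_B\subseteq[0,1)$ be disjoint sets, each of measure $s\le r/6$, which are revealed one at a time. There is a computable rule that accepts or rejects each set before the next one is revealed, such that:
\begin{enumerate}
\item[(i)] at least $B/2$ sets are accepted;
\item[(ii)] every dyadic interval of length $r$ that meets no rejected set is at most half covered by the accepted sets.
\end{enumerate}
\end{lemma}

Let $B_1,\ldots,B_k$ be positive integers, and let $r_1,\ldots,r_k\le 1$ be powers of two. Define $N_0=1$, $s_0=0$, and
\begin{equation}
\label{recursion}
N_i=B_iN_{i-1},\qquad s_i=B_is_{i-1}+\frac{r_i}{2},\qquad i=1,\ldots,k.
\end{equation}

\begin{lemma}
\label{script}
Assume that
\begin{equation}
\label{cond}
6s_{i-1}\le r_i,\qquad i=1,\ldots,k.
\end{equation}
Then there is an algorithm, the \emph{script}, which is given a root $u$, places parcels, and issues tests. It waits for the answer to each test before it goes on. It has the following properties.
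\begin{enumerate}
\item[(a)] The parcels are placed at pairwise incomparable extensions of $u$. A complete run places $N_k$ parcels and ends with a test. The order in which placements and tests alternate depends only on $B_1,\ldots,B_k$.
\item[(b)] Every test has the form $(y,r_i)$, where $u\preceq y$, and at least $N_i/2$ parcels have already been placed at extensions of $y$.
\item[(c)] If all tests are answered, then $\lambda(\Omega(u))\ge s_k$.
\end{enumerate}
\end{lemma}

\noindent
{\it Proof.}
We define, by induction, a script of order $i$, whose complete run places $N_i$ parcels and returns a set $S\subseteq\Omega(u)$ of measure exactly $s_i$. The script of order $0$ places one parcel at $u$ and returns the empty set.

For order $i\ge 1$, let $B=B_i$. For $t=1,\ldots,B$, do the following. Given the bits $b_1,\ldots,b_{t-1}$, let
\[
d_t=\sum_{j<t}b_j2^{B-j}+2^{B-t}-1.
\]
Run the script of order $i-1$ with root $u0^{d_t}1$, and let $S_t$ be the set that it returns. Apply the rule of Lemma \ref{select}, with $r=r_i$ and $s=s_{i-1}$. Set $b_t=0$ if $S_t$ is accepted, and $b_t=1$ if it is rejected.

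The largest power of two that divides $d_t+1$ is $2^{B-t}$, so the numbers $d_t$ are distinct. The roots $u0^{d_t}1$ are therefore pairwise incomparable, and the sets $S_t$ are disjoint by (\ref{disjoint}). Together with (\ref{cond}), this justifies the use of Lemma \ref{select}.

Now let $d=\sum_{j\le B}b_j2^{B-j}$ and $y=u0^d$, and issue the test $(y,r_i)$. If $b_t=0$, then $d\le d_t$, and so $u0^{d_t}1$ extends $y$. If $b_t=1$, then $d>d_t$, and so $u0^{d_t}1$ is incomparable with $y$. By Lemma \ref{select}(i), at least $BN_{i-1}/2=N_i/2$ parcels have been placed at extensions of $y$.

Suppose that the test receives an answer $I$. Since $I\subseteq\Omega(y)$, it follows from (\ref{disjoint}) that $I$ meets no rejected set. By Lemma \ref{select}(ii), at least half of $I$ lies outside $\bigcup_tS_t$. The script returns $\bigcup_tS_t$, together with a part of $I\setminus\bigcup_tS_t$ of measure $r_i/2$. This is a subset of $\Omega(u)$ of measure $s_i$. Properties (a)--(c) hold for the script of order $k$. $\Box$

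\subsection{A Tight Lower Bound}

\begin{theorem}
\label{worst}
Let $f$ be a computable, non--decreasing function on the non--negative integers, with non--negative integer values, such that
\begin{equation}
\label{diverge}
\sum_j\frac{2^{-f(j)}}{1+f(j)}=\infty.
\end{equation}
Then there are strings $x$, with arbitrarily large $\KM(x)$, for which $\Delta(x)>f(\lceil\KM(x)\rceil)$. In particular,
\[
\limsup_{\KM(x)\to\infty}\frac{\Delta(x)}{\log\KM(x)}=1.
\]
\end{theorem}

\noindent
{\it Proof.}
For each integer $e\ge 1$, we run one script, with root $0^e1$ and total mass $4^{-e}$. Together, these scripts form a single sampler, with law $\mu$.

Fix $e$, and let $j_0=3e$ and $j_{h+1}=j_h+3e+4+f(j_h)$. Since $f$ is non--decreasing,
\[
\sum_{h\ge 0}2^{-f(j_h)}
=\sum_{h\ge 0}~\sum_{j=j_h}^{j_{h+1}-1}\frac{2^{-f(j_h)}}{3e+4+f(j_h)}
\ge\sum_{j\ge 3e}\frac{2^{-f(j)}}{3e+4+f(j)}=\infty.
\]
Let $k$ be the least integer for which $\sigma_0>4^e$, where
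\[
\sigma_h=2^{-e-1}\sum_{h\le h'<k}2^{-f(j_{h'})}.
\]
Then $\sigma_h\le 2\cdot 4^e$ for all $h$. Use parcels of mass $w=2^{e-j_k}$, and for $h=0,\ldots,k-1$, set
\[
B_{k-h}=2^{j_{h+1}-j_h},\qquad r_{k-h}=2^{-j_h-f(j_h)}.
\]
By (\ref{recursion}), we have $N_{k-h}w=2^{e-j_h}$ and $s_{k-h}=2^{e-j_h}\sigma_h$. In particular, the total mass is $N_kw=4^{-e}$. Condition (\ref{cond}) holds because
\[
6s_{k-h-1}\le 12\cdot 2^{3e-j_{h+1}}=\tfrac{3}{4}\,r_{k-h}.
\]

Since $s_k=4^{-e}\sigma_0>1$, Lemma \ref{script}(c) implies that some test $(y,r_{k-h})$ is never answered. By Lemma \ref{script}(b), $\mu(y)\ge 2^{e-j_h-1}$. If $e\ge c_\mu+1$, then (\ref{dominance}) gives $\KM(y)\le j_h$, and (\ref{noanswer}) gives
\[
\Km(y)>j_h+f(j_h)\ge\KM(y)+f(\lceil\KM(y)\rceil).
\]
As $\Km(y)>3e$, the upper bound shows that $\KM(y)\to\infty$ when $e\to\infty$. The last assertion follows from the choice $f(j)=\lceil\log(j+1)\rceil$ and from (\ref{upper}). $\Box$\\

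\noindent
{\it Remark:} The strings in this proof are exponentially longer than their complexity. Thus, Theorem \ref{worst} does not improve on the order of Day's bound as a function of the length.

\section{The Gap Along Typical Sequences}

\subsection{Converse Theorem}

The following is our main result.

\begin{theorem}
\label{converse}
For every $\epsilon>0$, there is a sampler which, with probability at least $1-\epsilon$, prints an infinite sequence $\omega$ with
\[
\limsup_{n\to\infty}\,[\Km(\omega^n)-\KM(\omega^n)]=\infty.
\]
Consequently, $\bar M({\cal B}_\infty)>0$.
\end{theorem}

\noindent
{\it Proof.}
Fix an integer $L\ge 2/\epsilon$, and let $C_g=2^gL$ for $g=1,2,\ldots$. An agent will pass through levels $g=1,2,\ldots$. The purpose of level $g$ is to give its output a prefix whose gap exceeds $g-c_\mu$, where $\mu$ is the law of the sampler that we now construct.\\

\noindent
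{\bf Scripts of level $g$.}
Let $k=2^{g+3}C_g$, let $B_1=\cdots=B_k=B=6k$, and let $N=B^k$. For parcels of a given rational mass $w\le 1/N$, let $r_i$ be the largest power of two that does not exceed $2^{-g-1}B^iw$. Then $r_i>2^{-g-2}B^iw$, and (\ref{recursion}) yields
\[
i\,2^{-g-3}B^iw<s_i\le i\,2^{-g-2}B^iw,\qquad i=1,\ldots,k.
\]
Hence $6s_{i-1}\le 6k\,2^{-g-2}B^{i-1}w<r_i$, which is (\ref{cond}). By Lemma \ref{script}, this script has two properties.
\begin{enumerate}
\item[(S1)] If its root is $v$ and all its tests are answered, then $\lambda(\Omega(v))\ge C_gNw$.
\item[(S2)] If it tests $y$, then it has placed at least one parcel at an extension of $y$. If this test is never answered, then $\Km(y)>g-\log\mu(y)$.
\end{enumerate}
For (S2), note that $\mu(y)\ge B^iw/2\ge 2^gr_i$ for a test $(y,r_i)$, and apply (\ref{noanswer}).

Let $T$ be the number of tests in a complete run. Let $a_t$ be the number of parcels placed after test $t-1$ and before test $t$, so that $\sum_{t=1}^Ta_t=N$. These numbers depend on $g$, but not on $w$ or on the answers.\\

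\noindent
{\bf Trials of level $g$.}
A trial runs many copies of the script, and discards almost all of them after each test. Define
\[
Q=1+C_gN,\qquad n_t=Q^{T-t}~~(t=1,\ldots,T),\qquad A_g=\sum_{t=1}^Ta_tn_t.
\]
A trial is started on a parcel of some mass $m$, at some position $u$. It sets $w=m/A_g$, which is at most $1/N$. It opens $n_1$ copies of the level--$g$ script, called \emph{columns}, whose roots are pairwise incomparable extensions of $u1$. The agents that it has not yet placed remain at $u$, and we call them \emph{held}.

The trial has $T$ rounds. At the start of round $t$, there are $n_t$ remaining columns. Each of them continues its script up to and including its $t$--th test, taking its $a_t$ new parcels from the held agents. The trial then registers answers to these tests, one at a time. A test of the current round is \emph{pending} until its answer is registered.
\begin{itemize}
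\item For $t<T$, the round ends as soon as $n_{t+1}$ answers have been registered. The corresponding columns remain, and all other columns are discarded, together with their tests.
\item Round $T$ has a single column. When its answer is registered, the trial is \emph{finished}, and the agents placed by this column are called \emph{winners}.
\end{itemize}
By the choice of $w$, the $T$ rounds use exactly the mass $m$.

An agent is \emph{flagged} if it was placed at an extension of a string whose test is now pending. An agent that is neither held, flagged, nor a winner is \emph{free}. In every state of the trial,
\begin{eqnarray}
\lambda(\mbox{flagged})+\lambda(\mbox{winners})&\ge&m/A_g,\label{progress}\\
\lambda(\mbox{held})&\le&\lambda(\mbox{flagged})/C_g.\label{cheap}
\end{eqnarray}
To see this, consider first a finished trial. The winners have mass $Nw$, and nobody is held. During round $T$, nobody is held, and the flagged mass is at least $w$, by (S2). During a round $t<T$, more than $n_t-n_{t+1}=C_gNn_{t+1}$ tests are pending. They belong to different columns, so the flagged mass exceeds $C_gNn_{t+1}w$. The held mass is
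\[
w\sum_{t'>t}a_{t'}n_{t'}\le Nn_{t+1}w.
\]
This proves (\ref{progress}) and (\ref{cheap}).\\

\noindent
{\bf Repeating the trials.}
The sampler maintains a tree of trials. The root is a level--1 trial, started on $[0,1)$ at the empty string. One time step after a level--$g$ trial has started or has registered an answer, it starts \emph{children}:
\begin{itemize}
\item a trial of level $g+1$ on each parcel of its flagged agents;
\item a trial of level $g$ on each parcel of its free agents.
\end{itemize}
No child is started on held agents or on winners.

Just before a trial registers an answer, all its descendants are \emph{cancelled}. A cancelled trial, which was started at a position $u'$, moves its held agents to $u'0$ and then ceases to exist. Positions are never retracted: the new children are started on the parcels as they stand after the cancellation.

At each time step, the process enumerates one more pair of $U$, and then visits the existing trials from the root downward. Each of them registers at most one available answer. Only finitely many trials and parcels exist at any time, so this is a sampler of the kind described in Section 3.2. Children only extend positions, and so they do not affect (S1), (S2), or the scripts of their ancestors.

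We claim that the parcels of a cancelled trial are left at pairwise incomparable extensions of its starting position $u'$. Indeed, its held agents go to $u'0$. Its other agents were placed at pairwise incomparable extensions of $u'1$. Afterwards, they were only moved by successive families of children, each of which was cancelled in turn. By induction on the order of the cancellations (descendants first), each such child replaced one parcel by parcels at pairwise incomparable extensions of its position. This preserves pairwise incomparability, and the claim follows. The same argument shows that the children which a trial starts together have pairwise incomparable positions. It also shows that each parcel stays below a single node at which the trial placed agents, and hence it is entirely flagged, entirely free, or entirely winning.\\

\noindent
{\bf The probability of success.}
A trial registers at most $\sum_tn_t$ answers. Call a trial \emph{permanent} if it is never cancelled. The root is permanent. Every permanent trial reaches a final state, and the children that it starts in this state are permanent. From now on, we refer only to permanent trials in their final states. A test that is pending in such a state is never answered.

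Follow an agent down the tree of permanent trials. In a trial of level $g$, a free agent repeats level $g$, and a flagged agent advances to level $g+1$. An agent can therefore fail to pass level $g$ in only three ways.

\begin{enumerate}
\item \emph{It is free in infinitely many trials of level $g$.} By (\ref{progress}), each trial leaves at most a fraction $1-1/A_g$ of its agents free, and $A_g$ depends only on $g$. The agents that are free in $i$ trials of level $g$ thus have mass at most $(1-1/A_g)^i$. Hence this event has probability zero.

\item \emph{It is held by a trial of level $g$.} An agent is flagged by at most one trial of level $g$, so the flagged sets of these trials are disjoint. Summing (\ref{cheap}) over them, we see that this event has probability at most $1/C_g$.

\item \emph{It is a winner in a trial of level $g$.} The roots of the winning columns of distinct trials are incomparable. If neither trial descends from the other, this holds because they lie under different children of a common ancestor. Otherwise, the descendant lies under a child that was started on non--winning agents, and hence in another column. By (\ref{disjoint}), the sets $\Omega(v)$, where $v$ ranges over these roots, are disjoint subsets of $[0,1)$. By (S1), each has measure at least $C_g$ times the mass of the corresponding winners. Hence this event has probability at most $1/C_g$.
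\end{enumerate}

It follows that, with probability at least
\[
1-\sum_{g\ge 1}\frac{2}{C_g}=1-\frac{2}{L}\ge 1-\epsilon,
\]
the agent is flagged at every level. Its output is then infinite, since every trial that places an agent lengthens its position. For every $g$, the output has a prefix $y_g$ whose level--$g$ test is never answered. By (S2) and (\ref{dominance}),
\[
\Km(y_g)>g-\log\mu(y_g)\ge\KM(y_g)+g-c_\mu.
\]
The gap is therefore unbounded along the output. This completes the proof of Theorem \ref{converse}. $\Box$\\

\noindent
{\it Remark:} The probability $1-\epsilon$ cannot be replaced by $1$. If a sampler prints an infinite sequence with probability one, then its law $\mu$ is a computable measure, and so $\Km(x)\le-\log\mu(x)+O(1)$ by \cite{Levin73}. The minimal strings with $M(x)>t\mu(x)$ have total $\mu$--probability at most $1/t$. Thus $M(\omega^n)/\mu(\omega^n)$ is almost surely bounded, and so is $\Delta(\omega^n)$.

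\subsection{Direct Theorem}

The next statement shows that no computable rate of growth can be added to Theorem \ref{converse}. It goes back to G\'acs \cite{Gacs83}, and we claim no novelty for it. We include a proof for completeness.

\begin{theorem}
\label{direct}
Let $\varphi$ be a computable, non--decreasing and unbounded integer function. Then, for $\bar M$--almost every $\omega$, we have $\Delta(\omega^n)\le\varphi(n)$ for all sufficiently large $n$.
\end{theorem}

\noindent
{\it Proof.}
Choose a computable increasing sequence $\{l_k\}$ with $\varphi(l_{k-1})\ge k$. For $|x|\le l_k$, let $M_k(x)$ be the sum of $M(y)$ over the extensions $y$ of $x$ of length $l_k$. Let $\bar M(x)$ be the $\bar M$--measure of the set of infinite extensions of $x$. Then $\bar M(x)\le M_k(x)$.

Let $q$ be the largest integer such that $q/k^2$ is smaller than the total mass of $M_k$. Given $k$ and $q$, we can approximate $M$ from below, on strings of length $l_k$, until the total exceeds $q/k^2$. This yields a rational measure $\nu_k\le M_k$ that misses at most $k^{-2}$ of the mass. A header of $O(\log k)$ bits for $(k,q)$, followed by an arithmetic code for $\nu_k$, gives
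\[
\Km(x)\le-\log\nu_k(x)+O(\log k),\qquad |x|\le l_k.
\]

The minimal strings with $\nu_k(x)<M_k(x)/2$ have total $M_k$--mass at most $2k^{-2}$. By the Borel--Cantelli lemma, almost every $\omega$ satisfies $\nu_k(\omega^n)\ge\bar M(\omega^n)/2$ for all large $k$ and all $n\le l_k$. Also, the minimal strings with $M(x)>t\bar M(x)$ have total $\bar M$--measure at most $1/t$, and so $M(\omega^n)/\bar M(\omega^n)$ is almost surely bounded. For almost every $\omega$, all large $k$ and $l_{k-1}<n\le l_k$, we conclude that
\[
\Delta(\omega^n)\le O(\log k)\le k\le\varphi(n). \qquad\Box
\]

\subsection{Side Information}

Suppose that a fixed sequence $z$ is available, as an oracle, to all decoders and samplers. The proofs above use $U$ only through its enumeration and its universality. Therefore, Theorems \ref{worst}--\ref{direct} hold, with the same proofs, for the conditional quantities $\Km(x|z)$ and $\KM(x|z)$.

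\section{Conclusion}

We compared two uses of a universal decoder, as a code and as a sampler. The difference between them is not confined to exceptional strings. With positive a priori probability, the gap $\Km-\KM$ is unbounded along the infinite output, although it grows more slowly than any computable rate. In the worst case, the gap equals $\log\KM(x)$ to first order. We have not determined the second--order term, where (\ref{upper}) and (\ref{diverge}) leave a margin of the order of $\log\log\KM(x)$. Nor have we addressed the worst--case gap as a function of the length.

\section*{Appendix}

\noindent
{\it Proof of Lemma \ref{select}.}
Call a dyadic interval of length $r$ \emph{clean} if it meets none of the sets rejected so far. The rule is to accept $S_t$, unless doing so would cause some clean interval to be more than half covered by accepted sets.

Property (ii) holds initially. An acceptance preserves it by the definition of the rule. A rejection preserves it because the accepted sets do not change, and no interval becomes clean.

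For property (i), suppose that $S_t$ is rejected. Then there is a clean interval $I_t$, at most half covered before this step, which would become more than half covered if $S_t$ were added. Hence $I_t$ meets $S_t$, and the previously accepted sets cover a part of $I_t$ of measure greater than $r/2-s\ge r/3$. After the rejection, $I_t$ is never clean again. Different rejections therefore have different, and thus disjoint, intervals $I_t$. The accepted sets have total measure at most $Bs\le Br/6$. It follows that the number of rejections is at most $(Br/6)/(r/3)=B/2$. $\Box$

\end{document}
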